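\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ostar}{O^*}

\title{Enumeration of Fixed Points in Sparse Regulatory Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many fixed points a loopless Boolean network on $n$ vertices can have when every vertex reads at most $d$ others. For arbitrary local functions the answer is $2^{n-n/(d+1)}$. For regulatory networks, where each input either activates or inhibits, we show that it is $2^{n-(1/2+o(1))\,n\log d/d}$. For monotone networks we show that it is $2^{n-(3/2+o(1))\,n\log d/d}$. Here $n$ is large compared to $d$, and $o(1)$ tends to $0$ as $d$ grows. The first estimate is also the maximum number of strict local optima of a quadratic function on $\{0,1\}^n$ whose interaction graph has maximum degree $d$.

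We determine the growth rate exactly for signed majority networks of every odd in-degree, and for all regulatory networks of in-degree three. In particular, for odd $d$, disjoint cliques have the most locally maximum cuts among $d$-regular graphs. The proofs use a two-phase sampling algorithm, an entropy argument in which a monotone network corrects errors, and guessing in random order.
\end{abstract}

\section{Introduction}

A \emph{Boolean network} $f$ on a set $V$ of $n$ vertices gives each $v\in V$ a set of \emph{inputs} $N(v)\subseteq V\setminus\{v\}$ and a \emph{local function} $f_v\colon\{0,1\}^{N(v)}\to\{0,1\}$. Its \emph{in-degree} is $\max_v|N(v)|$. A \emph{fixed point} is a vector $x\in\{0,1\}^V$ with $x_v=f_v(x_{N(v)})$ for every $v$, and $\Fix(f)$ is the set of fixed points. Loops are excluded because vertices that copy themselves make every vector a fixed point.

A Boolean function is \emph{unate} if it is non-decreasing or non-increasing in each of its variables. A network is \emph{regulatory} if all its local functions are unate, and \emph{monotone} if they are all non-decreasing in every variable. In a regulatory network, a vertex may activate some of the vertices that read it and inhibit others.

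These objects appear in several areas under other names. Threshold functions with arbitrary real weights are unate, so the stable states of a Hopfield network \cite{hopfield} are fixed points of a regulatory network. So are the strict local optima of a quadratic function on $\{0,1\}^n$, and the kernels of a digraph. The strict pure Nash equilibria of a two-action graphical game with strategic complements are fixed points of a monotone network.

\smallskip
\noindent
\textbf{Motivation}
Fixed points model the cell types of a gene network and the memories of a neural network. A basic question is therefore how many of them a given wiring can support \cite{aracena,ars14,ars17,grr}. In both applications each vertex reads only a small part of the network.

Aracena \cite{aracena} and Riis \cite{riis} showed that $|\Fix(f)|\le 2^\tau$, where $\tau$ is the size of a smallest feedback vertex set of the interaction digraph. For in-degree at most $d$ this gives
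\begin{equation}\label{eq:old}
|\Fix(f)|\le 2^{\,n-n/(d+1)},
\end{equation}
which is also the rate bound for codes with locality $d$ \cite{ghsy}. Disjoint parity checks on $d+1$ vertices attain it, but parity is not unate.

Better bounds are known at both ends of the range of $d$. For $d=2$, every local function of a regulatory network is a conjunction or a disjunction of literals. Aracena, Richard and Salinas \cite{ars14} showed that such networks have the Moon--Moser \cite{moonmoser} growth rate $3^{1/3}$. For $d=n-1$, Spink \cite{spink} proved Holzman's conjecture that a quadratic function on $\{0,1\}^n$ has at most $\binom{n}{\lfloor n/2\rfloor}$ strict local maxima. Also, two fixed points $x,y$ of a monotone network, viewed as sets, never satisfy $|x\setminus y|=1$. By a theorem of Leader and Long \cite{leaderlong} there are therefore $O(2^n/n^{3/2})$ of them, and a construction of Gadouleau, Richard and Riis \cite{grr} has this order.

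The results for $d=n-1$ save a polynomial factor once. For larger networks of in-degree $d\ge3$, we know of no earlier improvement on the growth rate in \eqref{eq:old}. The question is whether a factor $d^{1/2}$, or $d^{3/2}$ in the monotone case, is lost for every $d$ vertices, however the input sets overlap.

\smallskip
\noindent
\textbf{Our results}
We show that it is, up to polylogarithmic factors in $d$. Let $\alpha(d)$ be the supremum of $|\Fix(f)|^{1/n}$ over regulatory networks of in-degree at most $d$. Let $\alpha^+(d)$ be the same supremum over monotone networks. We prove that
\begin{align}
\log\alpha(d)&=1-\frac12\cdot\frac{\log d}{d}+O\!\left(\frac{\log\log d}{d}\right),\label{eq:reg}\\
\log\alpha^+(d)&=1-\frac32\cdot\frac{\log d}{d}+O\!\left(\frac{\log\log d}{d}\right).\label{eq:mon}
\end{align}
No symmetry and no bound on out-degrees is assumed. We also prove that $\alpha(3)=6^{1/4}$, and we give a sharp bound for signed majority networks in terms of their individual in-degrees.

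\smallskip
\noindent
\textbf{Interpretation of results}
Write the maximum number of fixed points as $2^n/K^{n/(d+1)}$, so that $K$ is the factor lost for every $d+1$ vertices. The table gives the value of $K$ as $n\to\infty$.

\begin{center}
\begin{tabular}{lll}
\toprule
Local functions & $K$ & Source\\
\midrule
arbitrary & $2$ & \cite{aracena,riis}\\
unate, or threshold with real weights & $d^{1/2+o(1)}$ & Theorem~\ref{thm:reg}\\
monotone & $d^{3/2+o(1)}$ & Theorem~\ref{thm:mon}\\
signed majority, $d$ odd & $2^{d+1}\big/\binom{d+1}{(d+1)/2}$ & Theorem~\ref{thm:maj}\\
unate, $d=3$ & $8/3$ & Theorem~\ref{thm:three}\\
\bottomrule
\end{tabular}
\end{center}

\noindent
Every row is realized by disjoint complete networks on $d+1$ vertices. Thus interleaving the input sets gains nothing in the exact rows, and at most a lower-order factor in the others. The two asymptotic rows require $d$ to be large, and we have not optimized their error terms.

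\smallskip
\noindent
\textbf{Outline}
Section~\ref{sec:critical} introduces the \emph{critical points} of a function. These are the inputs at which hiding a few random variables tends to leave the value open. A unate function has few of them.

Section~\ref{sec:sampling} turns this into an algorithm. If many vertices read a critical point, the inputs of one of them can be guessed cheaply. Otherwise, many vertices can be deduced from a random sample of the others.

\begin{theorem}\label{thm:reg}
Let $d\ge16$ and $\sigma=(\frac12\log d-\log\log d-4)/d$. A regulatory network on $n$ vertices with in-degree at most $d$ has at most $2^{(1-\sigma)n}$ fixed points. A randomized algorithm lists all of them with probability at least $1-2^{-n}$ in time $\ostar(2^{(1-\sigma)n})$.
\end{theorem}

Section~\ref{sec:monotone} treats monotone networks. Such a network can repair about $n/d$ suitably placed errors, which saves a further $\log d$ bits for every $d$ vertices. The main work is to prove that the two savings add up.

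\begin{theorem}\label{thm:mon}
Let $d$ be sufficiently large and $\sigma=(\frac32\log d-6\log\log d)/d$. A monotone network on $n$ vertices with in-degree at most $d$ has at most $2^{(1-\sigma)n}$ fixed points.
\end{theorem}

Section~\ref{sec:exact} contains the exact bounds. A \emph{signed majority of order $h$} is the majority of $2h-1$ terms. Each term is a variable, a negated variable or a constant, and no variable occurs twice.

\begin{theorem}\label{thm:maj}
If each $f_v$ is a signed majority of order $h_v$, then
\[
|\Fix(f)|\le\prod_{v\in V}\binom{2h_v}{h_v}^{1/(2h_v)}.
\]
\end{theorem}

\begin{theorem}\label{thm:three}
A regulatory network on $n$ vertices with in-degree at most $3$ has at most $6^{n/4}$ fixed points.
\end{theorem}

Section~\ref{sec:bounds} gives the matching constructions and the consequences for local optima and equilibria. The facts about entropy that we use are listed in Appendix~\ref{app:entropy}.

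\smallskip
\noindent
\textbf{Notation}
Logarithms are binary. We identify a 0/1 vector with the set of its ones, and write $x_B$ for the restriction of $x$ to $B$. A \emph{$\delta$-random} subset contains each element independently with probability $\delta$. Local functions are given by truth tables, and $\ostar$ suppresses a polynomial in their total size. Algorithms may toss coins of any given bias.

Fixing the values of the vertices in $V\setminus U$ gives a \emph{restricted network} on $U$, in which $v$ has inputs $N(v)\cap U$. Restriction does not increase the in-degree, and it preserves being regulatory and being monotone. If $x\in\Fix(f)$ agrees with the fixed values, then $x_U$ is a fixed point of the restricted network.

\section{Critical Points of Unate Functions}\label{sec:critical}

\begin{definition}
Let $g\colon\{0,1\}^B\to\{0,1\}$, $y\in\{0,1\}^B$ and $R\subseteq B$. We say that $g$ is \emph{decided} at $(y,R)$ if it is constant on the vectors that agree with $y$ outside $R$, and \emph{undecided} otherwise. The point $y$ is \emph{$\delta$-critical} for $g$ if $g$ is undecided at $(y,R)$ with probability at least $1/2$ when $R$ is $\delta$-random.
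\end{definition}

A function of no variables has no critical point. The next lemma follows from the standard bound on the total influence of a monotone function.

\begin{lemma}\label{lem:critical}
Let $g\colon\{0,1\}^B\to\{0,1\}$ be unate, with $|B|\le d$, and let $\delta\le1/2$. Then at most $4\delta\sqrt d\cdot2^{|B|}$ points are $\delta$-critical for $g$.
\end{lemma}

\begin{proof}
Negating variables does not change the number of critical points, so assume that $g$ is non-decreasing. Let $\mu(p)=\Ex\, g(Z)$, where $Z$ is a $p$-random subset of $B$. By the Cauchy--Schwarz inequality, for $p\in[1/4,3/4]$,
\[
\mu'(p)=\frac{\operatorname{Cov}(g(Z),|Z|)}{p(1-p)}\le\frac{\frac12\sqrt{dp(1-p)}}{p(1-p)}\le2\sqrt d .
\]
The function $g$ is undecided at $(y,R)$ exactly when $g(y\cup R)-g(y\setminus R)=1$. For uniform $y$ and $\delta$-random $R$, this has probability
\[
\mu\!\left(\tfrac{1+\delta}2\right)-\mu\!\left(\tfrac{1-\delta}2\right)\le2\delta\sqrt d .
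\]
Markov's inequality completes the proof.
\end{proof}

\section{Two-Phase Sampling for Regulatory Networks}\label{sec:sampling}

In this section $f$, $d$ and $\sigma$ are as in Theorem~\ref{thm:reg}, and $\delta=2(\log d)/d$. Then
\begin{equation}\label{eq:params}
\delta\le\tfrac12,\qquad \delta/4\ge\sigma,\qquad 8\delta\sqrt d=2^{-\sigma d}.
\end{equation}

\subsection{Overview}

Algorithm~\ref{alg:sample} keeps a set $U$ of unassigned vertices. For $v\in U$, let $g_v$ be the local function of $v$ in the current restricted network. As in monotone local search \cite{fgls}, we guess part of a solution and pass the rest to a second procedure. Here the second procedure is a form of the forcing argument of Paturi, Pudl\'ak and Zane \cite{ppz}.

\begin{algorithm}[tb]
\caption{Sampling a candidate fixed point}\label{alg:sample}
\begin{algorithmic}
\State Let $U=V$, and choose $t\in\{0,\dots,n\}$ uniformly.
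\For{$t$ rounds}\Comment{Phase 1}
  \State Choose $v\in U$ uniformly, and then a $\delta$-critical point $y$ of $g_v$ uniformly.
  \State If either choice is impossible, stop without output.
  \State Assign $y$ to $N(v)\cap U$ and remove these vertices from $U$.
\EndFor
\State Choose a $\delta$-random $R\subseteq U$, and assign uniform random bits to $U\setminus R$.\Comment{Phase 2}
\ForAll{$v\in R$}
  \If{the values outside $R$ determine $g_v$}
    \State Assign the determined value to $v$.
  \Else
    \State Assign a uniform random bit to $v$.
  \EndIf
\EndFor
\State \Return the assignment.
\end{algorithmic}
\end{algorithm}

\subsection{Success Probability}

Fix $x\in\Fix(f)$. Suppose that $V\setminus U$ has been assigned according to $x$ and that $t$ rounds of Phase~1 remain. Let $P(U,t)$ be the probability that the algorithm then returns $x$.

\begin{lemma}\label{lem:success}
For every $U\subseteq V$ we have $\sum_{t=0}^{|U|}P(U,t)\ge2^{-(1-\sigma)|U|}$.
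\end{lemma}

\begin{proof}
For $v\in U$ write $B_v=N(v)\cap U$. Given $R\subseteq U$, let $F$ be the number of $v\in R$ such that $g_v$ is decided at $(x_{B_v},R\cap B_v)$. If $U\setminus R$ is guessed correctly, then these $F$ vertices receive their correct values, because $x$ is a fixed point. By Jensen's inequality,
\begin{equation}\label{eq:phase2}
P(U,0)=\Ex\,2^{F-|U|}\ge2^{\Ex F-|U|}.
\end{equation}
This proves the lemma if $\sigma\le0$ or $U=\emptyset$. Assume $\sigma>0$ and use induction on $|U|$. Call $v\in U$ \emph{critical} if $x_{B_v}$ is $\delta$-critical for $g_v$.

\textbf{Case 1:} Fewer than half of the vertices of $U$ are critical. Since $v\notin B_v$, the event $v\in R$ is independent of $R\cap B_v$. Each non-critical vertex therefore contributes at least $\delta/2$ to $\Ex F$. So $\Ex F\ge\delta|U|/4\ge\sigma|U|$, and \eqref{eq:phase2} gives the claim.

\textbf{Case 2:} At least half of the vertices of $U$ are critical. Let $v$ be one of them, so that $B_v\neq\emptyset$. If a round chooses $v$, then by Lemma~\ref{lem:critical} it chooses $y=x_{B_v}$ with probability at least $2^{-|B_v|}/(4\delta\sqrt d)$. Applying the induction hypothesis to $U\setminus B_v$, we get
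\[
\sum_{t=1}^{|U|}P(U,t)\ \ge\ \frac1{|U|}\sum_{v\text{ critical}}\frac{2^{-|B_v|}}{4\delta\sqrt d}\cdot2^{-(1-\sigma)(|U|-|B_v|)}\ \ge\ \frac{2^{-\sigma d}}{8\delta\sqrt d}\cdot2^{-(1-\sigma)|U|}.
\]
The last fraction equals $1$ by \eqref{eq:params}.
\end{proof}

\subsection{Counting and Running Time}

Taking $U=V$, each fixed point is returned with probability at least $2^{-(1-\sigma)n}/(n+1)$. These events are disjoint, so $|\Fix(f)|\le(n+1)2^{(1-\sigma)n}$. Applying this to $k$ disjoint copies of $f$ gives
\[
|\Fix(f)|\le(kn+1)^{1/k}\,2^{(1-\sigma)n},
\]
and letting $k\to\infty$ removes the polynomial factor.

Critical points can be computed from the truth tables in polynomial time, so one run takes polynomial time. Make $\lceil2n(n+1)2^{(1-\sigma)n}\rceil$ independent runs and keep the distinct outputs that are fixed points. The probability of missing some fixed point is at most $2^ne^{-2n}\le2^{-n}$. This proves Theorem~\ref{thm:reg}.

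\section{Improved Bound for Monotone Networks}\label{sec:monotone}

\subsection{Overview}

We take a uniformly random fixed point $X$ and erase about $n/d$ of its ones, obtaining $Y$. The erased set is chosen so that $X$ can be recovered from $Y$. This makes the entropy of $Y$ exceed that of $X$ by about $(n/d)\log d$. On the other hand, many vertices read a critical point in $X$, and we show that enough of them still do so in $Y$. This keeps the entropy of $Y$ about $\frac12(n/d)\log d$ below $n$.

Throughout this section $d$ is sufficiently large, and the constants in $O(\cdot)$ are absolute. We use the parameters
\[
\ell=\log d,\qquad \sigma=\frac{\frac32\ell-6\log\ell}{d},\qquad \delta=\frac{\ell^4}{d},\qquad \rho=\frac{2\ell}{d},\qquad k=\left\lceil\frac d2+\frac d\ell\right\rceil .
\]

\subsection{A Smallest Counterexample}

Suppose that Theorem~\ref{thm:mon} fails for $d$, and let $f$ be a counterexample with as few vertices as possible. The empty network has one fixed point, so $n\ge1$. Let $X$ be uniform on $\Fix(f)$. Then
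\begin{equation}\label{eq:large}
H(X)>(1-\sigma)n .
\end{equation}
Every proper restriction of $f$ satisfies the theorem. Hence, for all $B\subseteq V$ and $y\in\{0,1\}^B$,
\[
\Pr[X_B=y]\le2^{-(1-\sigma)|B|}.
\]
This is the usual reduction to a spread distribution, as in \cite{alwz}. We need two consequences:
\begin{align}
\Pr[X_B=y]&\le d^{3/2}\,2^{-|B|}&&\text{if }|B|\le d,\label{eq:spread}\\
\Pr[X_v=1]&=\tfrac12+O(\ell/d)&&\text{for every }v\in V.\label{eq:fair}
\end{align}
By \eqref{eq:spread} and Hoeffding's inequality, every vertex $v$ also satisfies
\begin{equation}\label{eq:weight}
\Pr\bigl[\,|X\cap N(v)|>k\,\bigr]\le d^{3/2}e^{-2d/\ell^2}\le1/\ell .
\end{equation}

\subsection{Covering the Network with Blocks}

\begin{lemma}\label{lem:blocks}
There are vertices $v_1,\dots,v_L$ such that the sets $B_j=N(v_j)\setminus(B_1\cup\dots\cup B_{j-1})$ have the following properties.
\begin{enumerate}
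\item $\sum_j|B_j|\ge(1-1/\ell)n$.
\item Let $R$ be a $\delta$-random subset of $B_j$, independent of $X$. Then $f_{v_j}$ is undecided at $(X_{N(v_j)},R)$ with probability at least $1-1/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the vertices one at a time. Let $U$ be the set of vertices not yet covered by a block, and suppose that $|U|>n/\ell$. Let $R$ be a $\delta$-random subset of $U$. Let $F$ be the number of $v\in R$ such that $f_v$ is decided at $(X_{N(v)},R\cap N(v))$.

For fixed $R$, the values $X_{V\setminus R}$ determine $F$ and leave at most $2^{|R|-F}$ possibilities for $X_R$. By the chain rule and averaging over $R$, we have $H(X)\le n-\Ex F$.

Suppose that $f_v$ is decided with probability more than $1/\ell$ for every $v\in U$. Since $v\notin N(v)$, it follows that
\[
\Ex F\ge\delta|U|/\ell\ge n\ell^2/d\ge\sigma n,
\]
which contradicts \eqref{eq:large}. So some $v\in U$ has Property~2 with the block $N(v)\cap U$. This block is nonempty, as otherwise $f_v$ would always be decided. We add it and repeat until $|U|\le n/\ell$.
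\end{proof}

The blocks do not depend on the value of $X$. Put $A_j=N(v_j)\setminus B_j$, which lies in $B_1\cup\dots\cup B_{j-1}$. Define
\[
Q_j=\bigl\{(a,y)\in\{0,1\}^{A_j}\times\{0,1\}^{B_j}:\ y\text{ is $2\delta$-critical for }f_{v_j}(a,\cdot)\bigr\}
\]
and
\[
\lambda=\log\frac1{8\delta\sqrt d}=\frac\ell2-4\log\ell-3 .
\]

\begin{lemma}\label{lem:deficit}
Every random vector $Z\in\{0,1\}^V$ satisfies
\[
H(Z)\le n+L-\lambda\sum_{j=1}^L\Pr[Z_{N(v_j)}\in Q_j].
\]
\end{lemma}

\begin{proof}
Let $I_j$ be the indicator of $Z_{N(v_j)}\in Q_j$. By Lemma~\ref{lem:critical}, given $Z_{A_j}$ and $I_j=1$, there are at most $2^{|B_j|-\lambda}$ possibilities for $Z_{B_j}$. Therefore
\[
H(Z_{B_j}\mid Z_{A_j})\le H(I_j)+H(Z_{B_j}\mid Z_{A_j},I_j)\le1+|B_j|-\lambda\Pr[I_j=1].
\]
Now apply the chain rule to the blocks in order, followed by the uncovered vertices.
\end{proof}

\begin{lemma}\label{lem:few}
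$L\le5n/d$.
\end{lemma}

\begin{proof}
Enlarging $R$ keeps an undecided function undecided. Hence Property~2 and Markov's inequality give $\Pr[X_{N(v_j)}\in Q_j]\ge1-2/\ell$. Lemma~\ref{lem:deficit} then gives $H(X)\le n-L\ell/3$. By \eqref{eq:large}, $L\le3\sigma n/\ell\le5n/d$.
\end{proof}

\subsection{Adding Correctable Errors}

Give each vertex $v$ a number $r_v\in[0,1]$ and $k$ private auxiliary numbers in $[0,1]$. All these numbers are uniform, independent of each other and independent of $X$. Put $k_v=|X\cap N(v)|$. Let $E$ be the set of vertices $v$ such that:
\begin{itemize}
\item $X_v=1$, $k_v\le k$ and $r_v\le\rho$;
\item $r_v<r_u$ for every $u\in X\cap N(v)$;
\item $r_v$ is smaller than the first $k-k_v$ auxiliary numbers of $v$.
\end{itemize}
Let $Y=X\setminus E$.

Given any value of $X$ with $X_v=1$ and $k_v\le k$, the probability that $v\in E$ is
\[
\int_0^\rho(1-r)^k\,\mathrm{d}r=\frac{1-(1-\rho)^{k+1}}{k+1}=\frac{2+O(1/\ell)}{d},
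\]
because $(1-\rho)^{k+1}\le e^{-\ell}$. Together with \eqref{eq:fair} and \eqref{eq:weight}, this shows that
\begin{equation}\label{eq:rate}
\Pr[v\in E]=\frac{1+O(1/\ell)}{d}\qquad\text{for every }v\in V.
\end{equation}

\begin{lemma}\label{lem:decode}
$H(Y)\ge H(X)+\frac nd\bigl(\ell-\log\ell-O(1)\bigr)$.
\end{lemma}

\begin{proof}
We first show that $Y$ determines $X$. Start from $y=Y$. While some vertex $v$ has $y_v=0$ and $f_v(y_{N(v)})=1$, set $y_v=1$. Since $f$ is monotone and $X$ is a fixed point, $y\subseteq X$ holds throughout.

Suppose that the process stops with $y\ne X$, and take $v\in X\setminus y$ with $r_v$ largest. Then $v\in E$, so every $u\in X\cap N(v)$ has $r_u>r_v$ and therefore lies in $y$. Thus $y$ agrees with $X$ on $N(v)$, and $f_v(y_{N(v)})=X_v=1$. So the process could have continued, a contradiction.

It follows that $Y$ determines both $X$ and $E=X\setminus Y$, and hence $H(Y)=H(X)+H(E\mid X)$. Every $v\in E$ has $r_v\le\rho$, so $\Pr[E=T\mid X]\le\rho^{|T|}$ for every set $T$. Therefore
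\[
H(E\mid X)\ge\Ex|E|\cdot\log(1/\rho)=\Ex|E|\cdot(\ell-\log\ell-1),
\]
and \eqref{eq:rate} gives the claim.
\end{proof}

\subsection{Critical Points Survive the Errors}

Errors in $A_j$ may change the function $f_{v_j}(a,\cdot)$ completely, and we give up on block $j$ when they occur. Errors inside $B_j$ are too frequent to be treated in this way. We show that a few random additions compensate for them. To do so we view the additions, in reverse, as random deletions, a device familiar from \cite{alwz}.

\begin{lemma}\label{lem:survive}
For every $j$ we have $\Pr[Y_{N(v_j)}\in Q_j]\ge|B_j|/d-O(1/\ell)$.
\end{lemma}

\begin{proof}
Write $W=N(v_j)$, $A=A_j$, $B=B_j$ and $g=f_{v_j}$. The set $E_0=\{u\in B:r_u\le\rho\}$ is a $\rho$-random subset of $B$. It is independent of $X$ and contains $E\cap B$.

Let $R_1$ and $R_2$ be independent $\delta$-random subsets of $B$, and couple them with a $2\delta$-random subset $R\supseteq R_1\cup R_2$ of $B$. These three sets are chosen independently of $X$ and of all the numbers used to define $E$. Put
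\[
Z_1=X_W\cup R_1,\qquad Z=Z_1\cup R_2 .
\]
Call a set $z\subseteq W$ \emph{fragile} if $\Pr[g(z\setminus E_0)=1]<1-1/\ell$. We claim that
\begin{equation}\label{eq:fragile}
\Pr[g(Z_1)=1\text{ and $Z$ is fragile}]\le1/\ell .
\end{equation}

To prove this, first replace $X_W$ by a uniformly random vector. The coordinates are then independent. Given $Z=z$, the set $Z_1$ is distributed as $z$ minus a $\theta$-random subset of $B$, where, for $u\in B$,
\[
\theta=\frac{\Pr[u\in Z\setminus Z_1]}{\Pr[u\in Z]}\ge\frac{(1-\delta)\delta}2 .
\]
Let $M=\lceil2\ell^2\rceil$. Since $\theta\ge M\rho$, a $\theta$-random set can be coupled to contain $M$ independent copies of $E_0$. By monotonicity, $g(Z_1)=1$ requires that deleting any one of these copies from $z$ leaves the value $1$. For fragile $z$, this has probability at most $(1-1/\ell)^M\le d^{-2}$.

By \eqref{eq:spread}, returning to the true distribution of $X_W$ multiplies the probability in \eqref{eq:fragile} by at most $d^{3/2}$. As $d^{-1/2}\le1/\ell$, the claim follows.

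Now consider three bad events:
\begin{enumerate}
\item $g$ is decided at $(X_W,R_1)$;
\item $g(Z_1)=1$ and $Z$ is fragile;
\item $Z$ is not fragile and $g(Z\setminus E_0)=0$.
\end{enumerate}
Each has probability at most $1/\ell$. For the first this is Lemma~\ref{lem:blocks}, and for the second it is \eqref{eq:fragile}. For the third it holds because $E_0$ is independent of $Z$. If none of them occurs, then $g(X_W\setminus R_1)=0$ and $g(Z\setminus E_0)=1$.

Let $Y^*=X_W\setminus(E\cap B)$. We have $Y^*\setminus R\subseteq X_W\setminus R_1$ and $Y^*\cup R\supseteq Z\setminus E_0$. So $g$ is undecided at $(Y^*,R)$ with probability at least $1-3/\ell$. Since $R$ is independent of $Y^*$, Markov's inequality gives $\Pr[Y^*\notin Q_j]\le6/\ell$.

Finally, $Y_W=Y^*$ unless $E$ meets $A$. By \eqref{eq:rate} and $|A|\le d-|B|$, this happens with probability at most $1-|B|/d+O(1/\ell)$.
\end{proof}

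\subsection{Combining the Two Savings}

By Lemmas~\ref{lem:blocks}, \ref{lem:few} and~\ref{lem:survive},
\[
\sum_{j=1}^L\Pr[Y_{N(v_j)}\in Q_j]\ge\frac{(1-1/\ell)n}{d}-O(L/\ell)=\bigl(1-O(1/\ell)\bigr)\frac nd .
\]
Lemmas~\ref{lem:deficit} and~\ref{lem:few} now give
\[
H(Y)\le n-\frac nd\Bigl(\frac\ell2-4\log\ell-O(1)\Bigr).
\]
Comparing this with Lemma~\ref{lem:decode}, we obtain
\[
H(X)\le n-\frac nd\Bigl(\frac32\ell-5\log\ell-O(1)\Bigr).
\]
For large $d$ the right-hand side is smaller than $(1-\sigma)n$, contradicting \eqref{eq:large}. This proves Theorem~\ref{thm:mon}.

\section{Exact Bounds by Guessing in Random Order}\label{sec:exact}

\subsection{Guessing Rules}

The method of this section is the one used in \cite{ppz} and in Radhakrishnan's proof of Br\'egman's theorem \cite{radhakrishnan}.

A \emph{guessing rule} for $f_v$ receives the values of some of the inputs of $v$ and proposes a distribution for the value of $v$. Give the vertices independent uniform times in $[0,1]$, and show the rule the inputs that come earlier than $v$. The rule may also use the time of $v$ and private random numbers. For $y\in\{0,1\}^{N(v)}$, let $p_v(y)$ be the probability that the proposed distribution gives to $f_v(y)$ when the inputs have the values $y$. This is a random variable that depends on the times and the private numbers. The \emph{cost} of the rule is $\max_y\Ex[-\log p_v(y)]$.

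\begin{lemma}\label{lem:guess}
If each $f_v$ has a guessing rule of cost at most $c_v$, then $|\Fix(f)|\le2^{\sum_vc_v}$.
\end{lemma}

\begin{proof}
Assign the vertices in order of time, each according to its rule. By Jensen's inequality, a given fixed point $x$ is produced with probability
\[
\Ex\prod_vp_v(x_{N(v)})\ge2^{\sum_v\Ex\log p_v(x_{N(v)})}\ge2^{-\sum_vc_v}.
\]
These events are disjoint for different $x$.
\end{proof}

\subsection{Signed Majority}

\begin{lemma}\label{lem:majority}
A signed majority of order $h$ has a guessing rule of cost at most $\frac1{2h}\log\binom{2h}h$.
\end{lemma}

\begin{proof}
Give each constant term a private uniform time, so that $v$ and its $2h-1$ terms are in uniformly random order. Suppose that $t$ true terms and $s$ false terms come before $v$. Guess $1$ if $t\ge h$, and guess $0$ if $s\ge h$. Otherwise guess $1$ with probability $(h-s)/(2h-s-t)$ and $0$ with probability $(h-t)/(2h-s-t)$.

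By symmetry, assume that the correct value is $1$. Fix $h$ true terms and call the other $h-1$ terms \emph{spare}. Let $j=s+t$, and let $s'$ be the number of spare terms before $v$. Then $s\le s'\le h-1$ and $j-s'\le h$. So $(h-s')/(2h-j)$ is at most $1$, and it is a lower bound on the probability of a correct guess.

The numerator $h-s'$ is uniform on $\{1,\dots,h\}$, and the denominator $2h-j$ is uniform on $\{1,\dots,2h\}$. Hence the cost is at most
\[
\frac{\log((2h)!)}{2h}-\frac{\log(h!)}{h}=\frac1{2h}\log\binom{2h}h.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:guess} and~\ref{lem:majority} prove Theorem~\ref{thm:maj}.

\subsection{Three Inputs}

\begin{lemma}\label{lem:three}
Every unate function of at most three variables has a guessing rule of cost at most $\frac14\log6$.
\end{lemma}

\begin{proof}
Rules carry over, at the same cost, when we permute or negate variables or negate the output. Up to these operations, the function is a constant or one of
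\[
a,\qquad a\wedge b,\qquad \operatorname{maj}(a,b,c),\qquad a\wedge b\wedge c,\qquad a\wedge(b\vee c).
\]
The constants and the first three functions are signed majorities of order $2$, so Lemma~\ref{lem:majority} applies to them.

For the last two functions, guess the value with certainty whenever the visible inputs determine it. If they do not, and at most one input is visible, toss a fair coin. No input is visible with probability $1/4$. Each of the three singletons and each of the three pairs is the visible set with probability $1/12$.

For given input values, let $\Pi$ be the product, over these six sets, of the probability of a correct guess. The expected value of $-\log p_v$ is then $\frac14-\frac1{12}\log\Pi$. It suffices to complete the rule so that $\Pi\ge1/27$ for all input values.

\textbf{Case 1:} $a\wedge b\wedge c$. On a pair that does not determine the value, guess $1$ with probability $3/4$. If all inputs are $1$, then $\Pi=(1/2)^3(3/4)^3=27/512$. Otherwise at most two singletons and one pair leave the value open, so $\Pi\ge1/16$.

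\textbf{Case 2:} $a\wedge(b\vee c)$. On a pair that does not determine the value, guess $1$ with probability $2/5$ if the pair contains $a$, and with probability $4/5$ otherwise.
\begin{itemize}
\item If the value is $1$, then at most one pair containing $a$ leaves it open. So $\Pi\ge\frac18\cdot\frac25\cdot\frac45=\frac1{25}$.
\item If $a=0$, then every set containing $a$ determines the value. So $\Pi\ge\frac14\cdot\frac15=\frac1{20}$.
\item If $(a,b,c)=(1,0,0)$, then $\Pi=\frac18\cdot(\frac35)^2=\frac9{200}$.
\end{itemize}
All these numbers exceed $1/27$.
\end{proof}

Lemmas~\ref{lem:guess} and~\ref{lem:three} prove Theorem~\ref{thm:three}.

\section{Bounds on the Number of Fixed Points}\label{sec:bounds}

We now compare the upper bounds with constructions. Let $m=d+1$ and $h=\lfloor m/2\rfloor$. Recall that $\binom mh\ge2^m/(2\sqrt m)$.

\subsection{Lower Bounds}

Both constructions are known; see \cite{grr}. Each has $m$ vertices, and we take disjoint copies of it.

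\smallskip
\noindent
\textbf{Regulatory networks}
Let $f_v=1$ exactly when fewer than $h$ of the other vertices have value $1$. Every vector with $h$ ones is a fixed point, so
\[
\alpha(d)\ge\binom mh^{1/m}.
\]
These vectors are the strict local maxima of the quadratic function $-(\sum_vx_v-h)^2$. For odd $d$, each $f_v$ is a signed majority of order $h$.

\smallskip
\noindent
\textbf{Monotone networks}
Following Graham and Sloane \cite{grahamsloane}, group the $h$-subsets of $\mathbb Z_m$ by their sum, and let $C$ be a largest group. No two sets $c,c'\in C$ satisfy $|c\setminus c'|=1$.

Let $f_v(y)=1$ exactly when some $c\in C$ has $v\in c$ and $c\setminus\{v\}\subseteq y$. This network is monotone. Let $x\in C$. If $v\in x$, then $c=x$ shows that $f_v(x_{N(v)})=1$. If $v\notin x$, then a witness $c$ would satisfy $c\setminus x=\{v\}$, which is impossible. So $C\subseteq\Fix(f)$, and
\[
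\alpha^+(d)\ge\left(\frac1m\binom mh\right)^{1/m}.
\]

\subsection{Growth Rates and Consequences}

The two constructions and Theorems~\ref{thm:reg} and~\ref{thm:mon} give \eqref{eq:reg} and \eqref{eq:mon}. The first construction and Theorem~\ref{thm:three} give $\alpha(3)=6^{1/4}$. Disjoint copies of the first construction, of arbitrary even sizes, give equality in Theorem~\ref{thm:maj}.

\begin{itemize}
\item \emph{Quadratic functions.} Let $q$ be a multilinear quadratic function on $\{0,1\}^n$ in which each variable interacts with at most $d$ others. Put $f_v=1$ exactly when $\partial q/\partial x_v>0$. This is a regulatory network, and every strict local maximum of $q$ is a fixed point. So the maximum number of strict local maxima has the growth rate in \eqref{eq:reg}. For $d=3$ it is at most $6^{n/4}$, with equality when $4$ divides $n$.

\item \emph{Majority networks.} Let $d$ be odd. By padding with constants, a signed majority of at most $d$ inputs with ties broken towards a fixed value is a signed majority of order $(d+1)/2$. So these networks have growth rate exactly $\binom{d+1}{(d+1)/2}^{1/(d+1)}$.

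\item \emph{Locally maximum cuts.} Let $G$ be a graph in which every degree $d_v$ is odd. Call $S\subseteq V(G)$ locally maximum if moving one vertex cannot enlarge the cut between $S$ and its complement. This means that each vertex disagrees with the majority of its neighbors. So there are at most
\[
\prod_{v\in V(G)}\binom{d_v+1}{(d_v+1)/2}^{1/(d_v+1)}
\]
such sets, with equality for every disjoint union of cliques of even order.

\item \emph{Games with strategic complements.} Suppose that each player has two actions and a payoff that depends on at most $d$ other players. Suppose also that the gain from playing $1$ instead of $0$ is non-decreasing in their actions. The maximum number of strict pure Nash equilibria then has the growth rate in \eqref{eq:mon}. For the upper bound, put $f_v=1$ exactly when the gain is positive. For the lower bound, take the monotone construction and give player $v$ the payoff $x_v(2f_v-1)$.
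\end{itemize}

\section{Conclusion}

Up to polylogarithmic factors in $d$, a regulatory network loses a factor $d^{1/2}$ for every $d$ vertices, and a monotone network loses a factor $d^{3/2}$. We have not determined $\alpha(d)$ exactly for $d\ge4$, and we do not know whether the $\log\log d$ terms in \eqref{eq:reg} and \eqref{eq:mon} are needed. The cases $d\le3$ and Theorem~\ref{thm:maj} lead us to ask whether $\alpha(d)^{d+1}=\binom{d+1}{\lfloor(d+1)/2\rfloor}$ for every $d$.

\appendix

\section{Background on Entropy}\label{app:entropy}

For a random variable $X$ with finite range, $H(X)=\sum_x\Pr[X=x]\log(1/\Pr[X=x])$. The conditional entropy $H(X\mid Y)$ is the average over $y$ of the entropy of $X$ given $Y=y$. We use the following standard facts \cite{coverthomas}.
\begin{enumerate}
\item If $X$ takes at most $s$ values, then $H(X)\le\log s$. Equality holds for the uniform distribution on $s$ values.
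\item (Chain rule.) $H(X,Y)=H(Y)+H(X\mid Y)$.
\item $H(X\mid Y,Z)\le H(X\mid Y)$.
\item If $X$ is a function of $Y$, then $H(X)\le H(Y)$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{alwz}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
Improved bounds for the sunflower lemma.
\emph{Annals of Mathematics}, 194(3):795--815, 2021.

\bibitem{aracena}
J.~Aracena.
Maximum number of fixed points in regulatory Boolean networks.
\emph{Bulletin of Mathematical Biology}, 70(5):1398--1409, 2008.

\bibitem{ars14}
J.~Aracena, A.~Richard, and L.~Salinas.
Maximum number of fixed points in AND--OR--NOT networks.
\emph{Journal of Computer and System Sciences}, 80(7):1175--1190, 2014.

\bibitem{ars17}
J.~Aracena, A.~Richard, and L.~Salinas.
Number of fixed points and disjoint cycles in monotone Boolean networks.
\emph{SIAM Journal on Discrete Mathematics}, 31(3):1702--1725, 2017.

\bibitem{coverthomas}
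T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}.
Wiley, second edition, 2006.

\bibitem{fgls}
F.~V. Fomin, S.~Gaspers, D.~Lokshtanov, and S.~Saurabh.
Exact algorithms via monotone local search.
In \emph{Proceedings of STOC 2016}, pages 764--775. ACM, 2016.

\bibitem{grr}
M.~Gadouleau, A.~Richard, and S.~Riis.
Fixed points of Boolean networks, guessing graphs, and coding theory.
\emph{SIAM Journal on Discrete Mathematics}, 29(4):2312--2335, 2015.

\bibitem{ghsy}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin.
On the locality of codeword symbols.
\emph{IEEE Transactions on Information Theory}, 58(11):6925--6934, 2012.

\bibitem{grahamsloane}
R.~L. Graham and N.~J.~A. Sloane.
Lower bounds for constant weight codes.
\emph{IEEE Transactions on Information Theory}, 26(1):37--43, 1980.

\bibitem{hopfield}
J.~J. Hopfield.
Neural networks and physical systems with emergent collective computational abilities.
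\emph{Proceedings of the National Academy of Sciences}, 79(8):2554--2558, 1982.

\bibitem{leaderlong}
I.~Leader and E.~Long.
Forbidding a set difference of size 1.
\emph{Discrete Applied Mathematics}, 169:247--250, 2014.

\bibitem{moonmoser}
J.~W. Moon and L.~Moser.
On cliques in graphs.
\emph{Israel Journal of Mathematics}, 3:23--28, 1965.

\bibitem{ppz}
R.~Paturi, P.~Pudl\'ak, and F.~Zane.
Satisfiability coding lemma.
In \emph{Proceedings of FOCS 1997}, pages 566--574. IEEE, 1997.

\bibitem{radhakrishnan}
J.~Radhakrishnan.
An entropy proof of Bregman's theorem.
\emph{Journal of Combinatorial Theory, Series A}, 77(1):161--164, 1997.

\bibitem{riis}
S.~Riis.
Information flows, graphs and their guessing numbers.
\emph{Electronic Journal of Combinatorics}, 14:R44, 2007.

\bibitem{spink}
H.~Spink.
Local maxima of quadratic Boolean functions.
\emph{Combinatorics, Probability and Computing}, 25(4):633--640, 2016.

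\end{thebibliography}

\end{document}
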